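\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title[The critical price near maturity: a short proof]{A short proof of the near-maturity asymptotics of the critical price in the jump diffusion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Bouselmi and Lamberton on the speed at which the critical price of an American put reaches its limit at maturity in the jump diffusion model. The parabolic and the logarithmic regime both follow from one estimate of the put price, whose error is proportional to the expected exercise time. No regularity theory for the value function is needed. The proof also yields a sharper remainder in the logarithmic regime and an explicit equation for the constant in the parabolic one.
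\end{abstract}

\maketitle

\section*{Introduction}

Let $b(t)$ be the critical price of an American put with strike $K$ and maturity $T$, and write $\theta=T-t$. Its behavior as $\theta\to0$ is governed by the sign of
\[
\bar d=r-\delta-\int(e^z-1)^+\nu(dz),
\]
where $r$ is the interest rate, $\delta$ the dividend rate and $\nu$ the L\'evy measure of the log-price. Lamberton and Mikou \cite{LM} showed that $b(t)$ tends to $K$ when $\bar d\ge0$, and to a level $\xi<K$ when $\bar d<0$.

In the Black--Scholes model, the rate $K-b(t)\sim\sigma K\sqrt{\theta|\ln\theta|}$ for $\bar d>0$ goes back to Barles et al.\ \cite{BBRS}. The rates for $\bar d\le 0$ were proved by Lamberton and Villeneuve \cite{LV}; see also \cite{DHRW,EKK} for asymptotic expansions. For jump diffusions, Pham \cite{Pham} treated $\bar d>0$, and Bouselmi and Lamberton \cite[Theorems 3.2 and 4.1]{BL} proved that
\[
\xi-b(t)\sim y_{\lambda,\beta}\,\sigma\xi\sqrt\theta\quad\text{if }\bar d<0,
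\qquad\qquad
K-b(t)\sim\sigma K\sqrt{2\theta|\ln\theta|}\quad\text{if }\bar d=0.
\]
The constant $y_{\lambda,\beta}$ is defined by an optimal stopping problem involving a Poisson process and a local time. It is sensitive to an atom of $\nu$ at $\ln(K/\xi)$. Since then, Battauz et al.\ \cite{BDGS} have revisited the subject by way of the European critical price, and Figueroa-L\'opez and Gong \cite{FG} have extended the parabolic rate to jumps of infinite activity and finite variation, which we do not consider.

Our aim is a short proof of both theorems of \cite{BL}, under the same hypotheses. For $\bar d<0$, the proof in \cite{BL} expands the put price up to an error $o(\theta^{3/2})$. Such an expansion cannot show that the price is \emph{equal} to the payoff. That step is supplied by smooth fit, the early exercise premium formula, the variational inequality and a lower bound on the second derivative of the price. The case $\bar d=0$ needs a separate comparison with the European critical price.

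We avoid all of this by expanding the reward of each exercise rule $\theta\tau$, $0\le\tau\le1$, with an error $o(\theta^{3/2})\,\E\tau$. An error of this form is absorbed by a small shift of the initial price, so the expansion itself locates the exercise region. We also observe that, after a jump, almost nothing is lost by waiting until maturity. This removes the local time from the analysis of the put.

Several ingredients are borrowed. The expansion along parabolas comes from \cite{LV,BL}. Splitting a stopping problem at the first jump is classical, and was applied to the American put by Bayraktar \cite{Bay09}. Measuring a gain per unit of expected time is the idea of the Gittins index \cite{Git}. It has recently been used near maturity by Bayraktar \cite{Bay26}, for a delivery option, and by Li and Wang \cite[Section 5]{LW}, who also estimate errors relative to the expected stopping time, in an exit problem with Hawkes jumps.

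Section 1 sets out the model, and Section 2 contains the basic estimate. Sections 3 and 4 deduce from it the cases $\bar d<0$ and $\bar d=0$. Two elementary lemmas are proved in Appendix 1. Appendix 2 simplifies the auxiliary stopping problem of \cite{BL} and, as a complement, solves it.

\section{Preliminary}

The stock price started at $x>0$ is
\[
S_t=x\,e^{\mu t+\sigma B_t+Z_t},\qquad \mu=\gamma_0-\frac{\sigma^2}{2},\qquad \gamma_0=r-\delta-\int(e^z-1)\,\nu(dz).
\]
Here $B$ is a standard Brownian motion and $Z$ is an independent compound Poisson process with L\'evy measure $\nu$ and first jump time $T_1$. The standing assumptions are
\[
r>0,\qquad\delta\ge0,\qquad\sigma>0,\qquad\ell:=\nu(\R)<\infty,\qquad q:=\delta+\int e^z\nu(dz)<\infty .
\]
Let $(\F_t)$ be the completed filtration of $(B,Z)$, and $\T_{0,\theta}$ the set of its stopping times with values in $[0,\theta]$. With $\psi(x)=(K-x)^+$, the put price and the critical price are
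\[
P(t,x)=\sup_{\zeta\in\T_{0,T-t}}\E\big[e^{-r\zeta}\psi(S_\zeta)\big],\qquad b(t)=\inf\{x>0: P(t,x)>\psi(x)\}.
\]

Throughout, $\theta=T-t$ and $D(\theta,x)=P(t,x)-(K-x)\ge0$. As $e^{-rt}S_t$ is a supermartingale, $P(t,\cdot)$ is $1$-Lipschitz, so $D(\theta,\cdot)$ is nondecreasing. Hence, for $0<x<K$,
\begin{equation}\label{test}
D(\theta,x)>0\ \Longrightarrow\ b(t)\le x,\qquad\qquad D(\theta,x)=0\ \Longrightarrow\ b(t)\ge x .
\end{equation}

The function
\[
h(x)=\delta x-rK+\int(xe^z-K)^+\nu(dz),\qquad x\ge0,
\]
is convex and $q$-Lipschitz, with $h(0)=-rK$ and $h(K)=-K\bar d$. If $\bar d\le0$, it therefore has a unique zero $\xi$ in $(0,K]$, and $\xi=K$ exactly when $\bar d=0$. The fact that $b(t)\to\xi$ will come out of the proofs.

\section{An estimate for the value function in the jump diffusion model}

Let $W$ be a standard Brownian motion with completed filtration $(\G_s)$. We denote by $\T$ the set of $(\G_s)$-stopping times with values in $[0,1]$. The following two lemmas are proved in Appendix 1.

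\begin{lemma}\label{brown}
For every $\tau\in\T$,
\begin{enumerate}
\item[(i)] $\E[\tau\cosh W_1]\le4\,\E\tau$;
\item[(ii)] $\E\big(e^{\eta(W_\tau-a)}-1\big)^+\le\eta\,a\,e^{-a^2/2}\,\E\tau$ whenever $0<\eta\le1\le a$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{first}
For every $\zeta\in\T_{0,\theta}$ there is a stopping time $\zeta'\le\theta$ of the completed filtration of $B$ such that, almost surely,
\[
A:=\{T_1\le\zeta'\}=\{T_1\le\zeta\}\qquad\text{and}\qquad\zeta=\zeta'\ \text{ on }A^c .
\]
Conversely, every such Brownian stopping time $\zeta'$ is associated in this way with some $\zeta\in\T_{0,\theta}$ that equals $\theta$ on $A$.
\end{lemma}

From now on $0<x<K$ and $\theta\le\min(T,1,1/(16\sigma^2))$. The letter $C$ and the symbols $O$ and $o$ stand for bounds that never depend on the stopping time. We take $W_s=B_{\theta s}/\sqrt\theta$, so that the Brownian stopping times bounded by $\theta$ are the times $\theta\tau$ with $\tau\in\T$. The process
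\[
Y_s=x\,e^{\mu\theta s+\sigma\sqrt\theta\,W_s},\qquad0\le s\le1,
\]
coincides with $S_{\theta s}$ until the first jump. From $|e^u-1|\le|u|e^{|u|}$ we get
\begin{equation}\label{exp}
\big|e^{\mu\theta+\sigma\sqrt\theta\,w}-1\big|\le C\sqrt\theta\,e^{|w|/2},\qquad w\in\R .
\end{equation}
Lemma \ref{brown} then gives, for all $\tau\in\T$,
\begin{gather}
\E\big[\tau\,|Y_1-x|\big]\le C\sqrt\theta\;\E\tau,\label{near}\\
\E(Y_\tau-K)^+\le\sigma K\sqrt\theta\,a\,e^{-a^2/2}\,\E\tau\qquad\text{if }a\ge1\text{ and }x\le Ke^{-\sigma a\sqrt\theta-|\mu|\theta}.\label{kink}
\end{gather}

\begin{prop}\label{key}
Set $\bar r=r+\ell$ and
\[
J(\tau)=\E\big[e^{-\bar r\theta\tau}(Y_\tau-K)^+\big]+\theta\,\E\big[\tau\,h(Y_1)\big].
\]
There is a constant $C$, independent of $\theta$ and $x$, such that
\[
\sup_{\tau\in\T}\big\{J(\tau)-C\theta^2\,\E\tau\big\}\ \le\ D(\theta,x)\ \le\ \sup_{\tau\in\T}\big\{J(\tau)+C\theta^2\,\E\tau\big\}.
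\]
\end{prop}

\begin{proof}
Let $\zeta\in\T_{0,\theta}$, and let $\zeta'=\theta\tau$ and $A$ be given by Lemma \ref{first}. By independence, $\PP(A^c\mid B)=e^{-\ell\theta\tau}$, so $\PP(A)\le\ell\theta\,\E\tau$.

\medskip\noindent\textbf{Exercise before the first jump.}
We have
\begin{equation}\label{before}
\E\big[e^{-r\zeta}\psi(S_\zeta)1_{A^c}\big]=\E\big[e^{-\bar r\theta\tau}(Y_\tau-K)^+\big]+\E\big[e^{-\bar r\theta\tau}(K-Y_\tau)\big].
\end{equation}
Since $\bar r-\gamma_0=q$, It\^o's formula shows that the last term equals
\begin{equation}\label{ito}
K-x+\theta\,\E\int_0^\tau e^{-\bar r\theta s}(qY_s-\bar rK)\,ds=K-x+\theta\,\E\big[\tau(qY_1-\bar rK)\big]+O(\theta^2)\,\E\tau .
\end{equation}
For the equality in \eqref{ito}, use $\{s<\tau\}\in\G_s$ and $Y_s=e^{-\gamma_0\theta(1-s)}\E[Y_1\mid\G_s]$, together with the bound $\E[\tau Y_1]\le C\,\E\tau$, which follows from \eqref{near}.

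\medskip\noindent\textbf{Exercise after the first jump.}
By Jensen's inequality and the supermartingale property of $e^{-rt}S_t$,
\[
\E\big[e^{-r\theta}\psi(S_\theta)\mid\F_\zeta\big]\ge\big(Ke^{-r\theta}-e^{-r\zeta}S_\zeta\big)^+\ge e^{-r\zeta}\psi(S_\zeta)-rK\theta .
\]
As $A\in\F_\zeta$, it follows that
\begin{equation}\label{wait}
\E\big[e^{-r\zeta}\psi(S_\zeta)1_A\big]\le\E\big[e^{-r\theta}\psi(S_\theta)1_A\big]+rK\ell\theta^2\,\E\tau .
\end{equation}
Now condition on $B$. The probability that $Z$ has exactly one jump in $[0,\theta]$, at a time in $du$ and with size in $dz$, is $e^{-\ell\theta}du\,\nu(dz)$, and in that case $S_\theta=Y_1e^z$. The probability that $A$ occurs and a second jump follows by time $\theta$ is at most $\ell\theta\tau\cdot\ell\theta$. Since $0\le\psi\le K$,
\begin{equation}\label{after}
\E\big[e^{-r\theta}\psi(S_\theta)1_A\big]=\theta\,\E\Big[\tau\int\psi(Y_1e^z)\,\nu(dz)\Big]+O(\theta^2)\,\E\tau .
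\end{equation}

\medskip\noindent\textbf{Conclusion.}
Because $qu-\bar rK+\int\psi(ue^z)\,\nu(dz)=h(u)$, relations \eqref{before}--\eqref{after} add up to
\[
\E\big[e^{-r\zeta}\psi(S_\zeta)\big]-(K-x)\le J(\tau)+O(\theta^2)\,\E\tau .
\]
This is the upper bound. If $\zeta=\theta$ on $A$, then \eqref{wait} is not needed and the last relation is an equality. By Lemma \ref{first}, every $\tau\in\T$ arises from such a $\zeta$, which gives the lower bound.
\end{proof}

\section{Regular case}

\subsection{The auxiliary optimal stopping problem}

We first recall the definition of the constant in \cite{BL}. Let $\lambda,\beta\ge0$ and $f_\kappa(u)=u+\kappa u^+$. Let $N$ be a Poisson process with intensity $\lambda$ and first jump time $\hat T_1$, independent of $W$. Write $L^{-y}$ for the local time of $W$ at $-y$. Then
\begin{equation}\label{defv}
v_{\lambda,\beta}(y)=\sup_{\zeta}\E\Big[e^{\lambda\zeta}1_{\{N_\zeta=0\}}\int_0^\zeta f_{\lambda\beta}(y+W_s)\,ds+\frac\beta2\,e^{\lambda\zeta}1_{\{N_\zeta=1\}}\big(L^{-y}_\zeta-L^{-y}_{\hat T_1}\big)\Big],
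\end{equation}
where $\zeta$ ranges over the stopping times of $(W,N)$ with values in $[0,1]$, and
\[
y_{\lambda,\beta}=-\inf\{y\in\R:v_{\lambda,\beta}(y)>0\}.
\]
For $\lambda=0$ the value function is $\sup_{\tau\in\T}\E\int_0^\tau(y+W_s)\,ds$, and the constant is denoted by $y_0$. We use \eqref{defv} only through the following formula, proved in Appendix 2.

\begin{lemma}\label{simple}
With $\kappa=\lambda\beta$, we have $\displaystyle v_{\lambda,\beta}(y)=\sup_{\tau\in\T}\E\big[\tau f_\kappa(y+W_1)\big]$.
\end{lemma}

In particular $v_{\lambda,\beta}$ is nonnegative, nondecreasing and Lipschitz. For $y\le0$ we have $f_\kappa(y+w)\le y+(1+\kappa)\cosh w$, so $v_{\lambda,\beta}$ vanishes for $y\le-4(1+\kappa)$ by Lemma \ref{brown}(i). The choice $\tau=\frac12+\frac12 1_{\{W_{1/2}>0\}}$ gives $v_{\lambda,\beta}(0)\ge\frac12\E W_{1/2}^+>0$. Thus $0<y_{\lambda,\beta}<\infty$, and
\begin{equation}\label{sign}
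v_{\lambda,\beta}(y)>0\iff y>-y_{\lambda,\beta}.
\end{equation}

The next statement, also proved in Appendix 2, is not needed for the theorems. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

\begin{prop}\label{explicit}
With $\kappa=\lambda\beta$, the constant $y_{\lambda,\beta}$ is the only real root of
\begin{equation}\label{root}
2\big(1+\kappa\Phi(-u)\big)\big(u^3\Phi(u)-(1-u^2)\phi(u)\big)=3\kappa\,\phi(u)\big((1+u^2)\Phi(u)+u\phi(u)\big).
\end{equation}
Moreover $0<y_0<1$, and $y_{\lambda,\beta}>y_0$ whenever $\kappa>0$.
\end{prop}

For $\kappa=0$ this gives the familiar value $y_0\approx0.6388$ of \cite{DHRW}.

\subsection{Expansion of the American put price}

Assume that $\bar d<0$, so that $\xi<K$, and set
\[
\bar\delta=\delta+\int_{\{z>\ln(K/\xi)\}}e^z\nu(dz),\qquad\lambda=\nu\big(\{\ln(K/\xi)\}\big),\qquad\beta=\frac{K}{\xi\bar\delta},\qquad\kappa=\lambda\beta .
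\]
The left derivative of $h$ at $\xi$ is $\bar\delta$, which is positive because $h$ is convex and $h(0)<h(\xi)$. The right derivative is $\bar\delta+\lambda K/\xi=\bar\delta(1+\kappa)$. Therefore
\begin{equation}\label{taylor}
h(\xi+u)=\bar\delta f_\kappa(u)+o(|u|),\qquad u\to0 .
\end{equation}

\begin{theorem}\label{expansion}
Assume that $\bar d<0$, and let $c=\sigma\xi\bar\delta$. Given $y\in\R$ and $\eps>0$, we have, for all small enough $\theta$,
\[
c\,\theta^{3/2}\,v_{\lambda,\beta}(y-\eps)\ \le\ D\big(\theta,\xi e^{\sigma y\sqrt\theta}\big)\ \le\ c\,\theta^{3/2}\,v_{\lambda,\beta}(y+\eps).
\]
\end{theorem}

\begin{proof}
Take $x=\xi e^{\sigma y\sqrt\theta}$. For small $\theta$, \eqref{kink} applies with $a=\ln(K/\xi)/(2\sigma\sqrt\theta)$, so the first term of $J(\tau)$ is $o(\theta^{3/2})\,\E\tau$.

For the second term, write $h(Y_1)=\sqrt\theta\,\big(cf_\kappa(y+W_1)+g_\theta(W_1)\big)$, where
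\[
g_\theta(w)=\theta^{-1/2}\,h\big(\xi e^{\mu\theta+\sigma\sqrt\theta(y+w)}\big)-cf_\kappa(y+w).
\]
By \eqref{taylor}, $g_\theta\to0$ locally uniformly. By \eqref{exp} and the Lipschitz property of $h$, we have $|g_\theta(w)|\le Ce^{|w|/2}$, with $C$ depending on $y$. Hence $\sup_w|g_\theta(w)|/\cosh w\to0$, and Lemma \ref{brown}(i) gives $\E[\tau|g_\theta(W_1)|]=o(1)\,\E\tau$.

Consequently, for small $\theta$ and all $\tau\in\T$, both numbers $J(\tau)\pm C\theta^2\E\tau$ lie between
\[
c\,\theta^{3/2}\,\E\big[\tau\big(f_\kappa(y+W_1)-\eps\big)\big]\qquad\text{and}\qquad c\,\theta^{3/2}\,\E\big[\tau\big(f_\kappa(y+W_1)+\eps\big)\big].
\]
Since $f_\kappa(u-\eps)\le f_\kappa(u)-\eps$ and $f_\kappa(u)+\eps\le f_\kappa(u+\eps)$, the result follows from Proposition \ref{key} and Lemma \ref{simple}.
\end{proof}

\begin{remark}
Letting $\eps\to0$ gives $D(\theta,\xi e^{\sigma y\sqrt\theta})=c\,\theta^{3/2}v_{\lambda,\beta}(y)+o(\theta^{3/2})$, which is the expansion of \cite[Theorem 3.1]{BL}. In the 2014 arXiv version, the constant carries an extra factor $e^\lambda$. That factor is spurious: it enters only in the last display of the proof there, and it does not affect the critical price.
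\end{remark}

\subsection{Rate of convergence of the critical price}

\begin{theorem}\label{regular}
If $\bar d<0$, then $b(T):=\lim_{t\to T}b(t)=\xi$ and
\[
\lim_{t\to T}\frac{b(T)-b(t)}{\sigma b(T)\sqrt{T-t}}=y_{\lambda,\beta}.
\]
This limit equals $y_0$ if $\nu$ has no atom at $\ln(K/\xi)$.
\end{theorem}

\begin{proof}
Let $y\neq-y_{\lambda,\beta}$, and apply Theorem \ref{expansion} with $\eps<|y+y_{\lambda,\beta}|$. By \eqref{sign}, for small $\theta$ the quantity $D(\theta,\xi e^{\sigma y\sqrt\theta})$ is positive if $y>-y_{\lambda,\beta}$, and zero if $y<-y_{\lambda,\beta}$. By \eqref{test}, $\ln(b(t)/\xi)/(\sigma\sqrt\theta)$ therefore tends to $-y_{\lambda,\beta}$.
\end{proof}

\section{Limit case}

When $\bar d=0$, the first term of $J$ is no longer negligible. The critical price is the level at which it balances the second.

\begin{theorem}\label{limit}
If $\bar d=0$, then $K-b(t)=\sigma K\sqrt\theta\,\big(\sqrt{2|\ln\theta|}+o(1)\big)$. In particular,
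\[
\lim_{t\to T}\frac{K-b(t)}{\sigma K\sqrt{(T-t)|\ln(T-t)|}}=\sqrt2 .
\]
\end{theorem}

\begin{proof}
Let $\alpha=\sqrt{2|\ln\theta|}$, so that $e^{-\alpha^2/2}=\theta$, and fix $\eps>0$. The function $h$ is convex and $q$-Lipschitz, with $h(0)=-rK$ and $h(K)=0$. Together with \eqref{near}, this gives
\begin{equation}\label{hbounds}
-q(K-x)\le h(x)\le-r(K-x),\qquad\E[\tau h(Y_1)]=\big(h(x)+O(\sqrt\theta)\big)\,\E\tau .
\end{equation}
Both choices of $a$ and $x$ below satisfy $K-x=\sigma K\sqrt\theta\,(a+o(1))$. By \eqref{test}, it is enough to show that, for small $\theta$, $D(\theta,x)$ is positive for the first choice and zero for the second.

\medskip\noindent\textbf{Lower bound for $K-b(t)$.}
Take $a=\alpha-\eps$ and $x=Ke^{-\sigma a\sqrt\theta-\mu\theta}$. Then $(Y_1-K)^+\ge\sigma K\sqrt\theta\,(W_1-a)^+$, and
\[
\E(W_1-a)^+\sim\frac{\phi(a)}{a^2}=\frac{\theta\,e^{\eps\alpha-\eps^2/2}}{a^2\sqrt{2\pi}} .
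\]
Proposition \ref{key} with $\tau=1$ and \eqref{hbounds} show that, for some $c_\eps>0$ and small $\theta$,
\[
D(\theta,x)\ge\theta^{3/2}\big(c_\eps\,\alpha^{-2}e^{\eps\alpha}-C\alpha\big)>0 .
\]

\medskip\noindent\textbf{Upper bound for $K-b(t)$.}
Take $a=\alpha+\eps$ and $x=Ke^{-\sigma a\sqrt\theta-|\mu|\theta}$. Then $e^{-a^2/2}\le\theta e^{-\eps\alpha}$. By \eqref{kink} and \eqref{hbounds}, for all $\tau\in\T$,
\[
J(\tau)+C\theta^2\,\E\tau\le\theta^{3/2}\big(\sigma Ka\,e^{-\eps\alpha}-r\sigma Ka+O(1)\big)\,\E\tau .
\]
The bracket tends to $-\infty$. Hence $D(\theta,x)=0$ for small $\theta$, by Proposition \ref{key}.
\end{proof}

\begin{remark}
The same proof covers $\bar d>0$. In that case $h(x)\to-K\bar d<0$ as $x\to K$, and one takes $\alpha=\sqrt{|\ln\theta|}$. The two bounds become $\theta\,(c_\eps\alpha^{-2}e^{\eps\alpha}-C)$ and $\theta\,(\sigma Kae^{-\eps\alpha}-K\bar d+o(1))\,\E\tau$. This recovers the rate $\sigma K\sqrt{\theta|\ln\theta|}$ of \cite{BBRS,Pham}.
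\end{remark}

\section*{Appendix 1: Proofs of the lemmas of Section 2}

\begin{proof}[Proof of Lemma \ref{brown}]
Optional stopping for the martingale $e^{-a^2s/2}\cosh(aW_s)$ gives
\[
\E\big[e^{-a^2\tau/2}(\cosh(aW_\tau)-1)\big]=\E\big[1-e^{-a^2\tau/2}\big]\le\frac{a^2}{2}\,\E\tau .
\]
Since $\tau\le1$, we deduce that
\begin{equation}\label{cosh}
\E\big[\cosh(aW_\tau)-1\big]\le\frac{a^2}{2}\,e^{a^2/2}\,\E\tau .
\end{equation}
For (i), condition on $\G_\tau$ and use \eqref{cosh} with $a=1$:
\[
\E[\tau\cosh W_1]\le\sqrt e\;\E[\tau\cosh W_\tau]\le\sqrt e\;\E[\tau+\cosh W_\tau-1]\le\Big(\sqrt e+\frac e2\Big)\E\tau\le4\,\E\tau .
\]
For (ii), the convexity of the exponential and the inequality $e^{a^2}\ge2$ give
\[
\big(e^{\eta(w-a)}-1\big)^+\le\frac\eta a\big(e^{a(w-a)}-1\big)^+\le\frac{2\eta}{a}\,e^{-a^2}\big(\cosh(aw)-1\big).
\]
It remains to put $w=W_\tau$ and apply \eqref{cosh}.
\end{proof}

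\begin{proof}[Proof of Lemma \ref{first}]
Write $\zeta=F(B,Z)$ a.s., where $F$ is a measurable $[0,\theta]$-valued functional of the paths on $[0,\theta]$, and set $\zeta'=F(B,0)$. For $s\le\theta$, we also have $1_{\{\zeta\le s\}}=F_s(B,Z)$ a.s., where $F_s$ depends only on the paths on $[0,s]$.

The event $\{T_1>\theta\}$ has positive probability and is independent of $B$. Restricting the last identity to it shows that $1_{\{\zeta'\le s\}}=F_s(B,0)$ a.s. So $\zeta'$ is a Brownian stopping time, and the events $\{\zeta\le s\}$ and $\{\zeta'\le s\}$ agree a.s.\ on $\{T_1>s\}$. Letting $s$ run over the rationals, we get $\zeta\wedge T_1=\zeta'\wedge T_1$ a.s., which is the first assertion.

For the converse, take $\zeta=\zeta'1_{A^c}+\theta1_A$. This is a stopping time because $A\in\F_{\zeta'}$.
\end{proof}

\section*{Appendix 2: The function $v_{\lambda,\beta}$}

\begin{proof}[Proof of Lemma \ref{simple}]
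Let $\zeta$ be as in \eqref{defv}. Apply Lemma \ref{first} to the pair $(W,N)$ with $\theta=1$, and let $\tau\in\T$ be the Brownian time associated with $\zeta$. The event $\{N_\zeta=0\}=\{\tau<\hat T_1\}$ has probability $e^{-\lambda\tau}$ given $W$, and $\zeta=\tau$ on it. So the first term in \eqref{defv} contributes $\E\int_0^\tau f_\kappa(y+W_s)\,ds$.

Write $L=L^{-y}$. Given the past at time $\zeta$, the probability that $N_1=N_\zeta$ is $e^{-\lambda(1-\zeta)}$. So the second term contributes
\[
\frac\beta2\,e^\lambda\,\E\big[1_{\{N_1=1,\;\hat T_1\le\tau\}}(L_\zeta-L_{\hat T_1})\big]\le\frac\kappa2\,\E\int_0^\tau(L_1-L_s)\,ds .
\]
Here we used $L_\zeta\le L_1$ and $\PP(N_1=1,\hat T_1\in ds)=\lambda e^{-\lambda}ds$. Equality holds if $\zeta=1$ on $\{\hat T_1\le\tau\}$, and every $\tau\in\T$ arises from such a $\zeta$.

By Tanaka's formula, the right-hand side equals $\kappa\,\E\int_0^\tau\big((y+W_1)^+-(y+W_s)^+\big)ds$. Adding the two contributions gives
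\[
\E\int_0^\tau\big(y+W_s+\kappa(y+W_1)^+\big)\,ds=\E\big[\tau f_\kappa(y+W_1)\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{explicit}]
We follow the method of Beibel and Lerche \cite{BeL}, and compare the reward with a nonnegative martingale. Set
\[
G(u)=-\E f_\kappa(W_1-u)=u-\kappa\,\E(W_1-u)^+,\qquad m(u)=\E\big[((u-W_1)^+)^3\big].
\]
The function $G$ is concave, with $G'\ge1$ and $G(0)\le0$, while $m$, $m'$ and $m''$ are positive. Hence $Q=G'm-Gm'$ is positive on $\{G\le0\}$, and $Q'=G''m-Gm''$ is negative on the half-line $\{G>0\}$. Since $G/m\to0$ at $+\infty$, the function $Q$ has exactly one zero $u_*$. This zero is positive, and it is the only point at which $G/m$ attains its maximum $k>0$.

Fix $u\le u_*$ and put $U_s=(u-W_s)/\sqrt{1-s}$ for $s<1$. By scaling,
\[
-\E[f_\kappa(W_1-u)\mid\G_s]=\sqrt{1-s}\;G(U_s),\qquad M_s:=\E\big[((u-W_1)^+)^3\mid\G_s\big]=(1-s)^{3/2}m(U_s).
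\]
Therefore, for every $\tau\in\T$,
\[
\E[\tau f_\kappa(W_1-u)]+G(u)=\E\big[(1-\tau)^{3/2}G(U_\tau)1_{\{\tau<1\}}\big]\le k\,\E M_\tau=k\,m(u).
\]
Equality holds for $\tau=\inf\{s<1:U_s=u_*\}\wedge1$, because $W_1\ge u$, and so $M_1=0$, on $\{\tau=1\}$. Thus $v_{\lambda,\beta}(-u)=k\,m(u)-G(u)$. This is positive for $u<u_*$ and zero for $u=u_*$, so $y_{\lambda,\beta}=u_*$ by \eqref{sign}.

Finally, direct integration gives
\begin{gather*}
G'(u)=1+\kappa\Phi(-u),\qquad G(u)=uG'(u)-\kappa\phi(u),\\
m'(u)=3\big((1+u^2)\Phi(u)+u\phi(u)\big),\qquad um'(u)-m(u)=2\big(u^3\Phi(u)-(1-u^2)\phi(u)\big).
\end{gather*}
The equation $Q=0$ reads $G'\cdot(um'-m)=\kappa\phi\,m'$, which is \eqref{root}. The function $um'-m$ is increasing on $[0,\infty)$, negative at $0$ and positive at $1$. It vanishes at $y_0$, and it is positive at $y_{\lambda,\beta}$ when $\kappa>0$. The last assertions follow.
\end{proof}

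\end{document}
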